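\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\tX}{\tilde{\mathcal X}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\hgt}{ht}

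\begin{document}
\title[A central limit theorem for every shift]{A central limit theorem in inhomogeneous Diophantine approximation for every shift and in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for the number of solutions of a weighted system of $m$ inhomogeneous Diophantine inequalities in $n$ variables, for every fixed shift and all $m,n\ge1$. The convergence is uniform in the shift, and holds in Wasserstein distance at a rate with sharp exponent. This answers a question of Aggarwal, Das and Ghosh, who treated non-Liouville shifts with $m\ge2$. For $m+n\ge3$, all irrational shifts obey the same limit law. For $m=n=1$ they do not, and we determine exactly which shifts obey the classical law. The main tool is a conditional equidistribution estimate for affine lattices that needs no Diophantine hypothesis.
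\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the fluctuations of the number of inhomogeneous approximants of a random matrix. Its Diophantine result is a central limit theorem with no restriction on the shift or on the dimensions (Theorem~\ref{thm:main}). Its dynamical result is a multiple decorrelation estimate that is uniform in the shift (Theorem~\ref{thm:dec}).

\subsection{Diophantine approximation}
Let $m,n\ge1$ and $d=m+n$, and let $\|\cdot\|$ be the sup norm. Fix $\vartheta_1,\dots,\vartheta_m>0$ and weights $w_1,\dots,w_m>0$ with sum $n$. For $\theta\in\mathrm M_{m\times n}(\R)$ and $\xi\in\R^m$, let $\Delta_T^\xi(\theta)$ be the number of $(p,q)\in\Z^m\times\Z^n$ with $1\le\|q\|\le T$ and
\begin{equation}\label{eq:dio}
|p_i+(\theta q)_i+\xi_i|\le\vartheta_i\|q\|^{-w_i},\qquad i=1,\dots,m.
\end{equation}
We take $\theta$ uniformly distributed in $\mathrm M_{m\times n}([0,1))$. By a theorem of Schmidt \cite{Sch1}, for each $\xi$ we have almost surely
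\[
\Delta_T^\xi\sim C\log T,\qquad\text{where } C:=2^dn\,\vartheta_1\cdots\vartheta_m.
\]

For $m=n=1$ and $\xi=0$, the study of the fluctuations goes back to LeVeque and Philipp; see Samur \cite{Sam} and Fuchs \cite{Fu}. For equal weights, Dolgopyat, Fayad and Vinogradov \cite{DFV} proved central limit theorems for $\xi=0$ and for almost every $\xi$. For general weights and $m\ge2$, Bj\"orklund and Gorodnik \cite{BG} treated $\xi=0$, and Aggarwal and Ghosh \cite{AG} treated rational and random shifts. Li \cite{Li} proved an invariance principle for random shifts. The closest result to ours is that of Aggarwal, Das and Ghosh \cite[Theorem~1.1]{ADG}: if $m\ge2$ and $\xi$ is not a Liouville vector, then
\begin{equation}\label{eq:classical}
\frac{\Delta_T^\xi-C\log T}{\sqrt{\log T}}
\end{equation}
converges in law to the centred Gaussian of variance $C$. They ask for an analogue valid for arbitrary fixed shifts.

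To answer this question we attach to $\xi$ a denominator at each scale. With $\|\cdot\|_\Z$ the distance to the nearest integer point, put
\[
Q_\xi(t):=\min\{Q\in\N:\ \|Q\xi_i\|_\Z\le e^{-w_it}\text{ for }i=1,\dots,m\},\qquad t\ge0.
\]
This function is non-decreasing. It tends to infinity if $\xi\notin\Q^m$, and otherwise it is eventually the (least common) denominator of $\xi$. Let $\psi(Q)=Q\prod_{p\mid Q}(1+1/p)$ be Dedekind's function, and set
\[
\sigma^2(Q):=\begin{cases}
\displaystyle C\sum_{\substack{k\ge1,\ l\ne0,\ \gcd(k,l)=1\\ k\equiv l\ (\mathrm{mod}\ Q)}}\max(k,|l|)^{-d}&\text{if }d\ge3,\\[9mm]
\displaystyle C\Bigl(1+\frac{12}{\pi^2}\,\frac{\log\log T}{\psi(Q)}\Bigr)&\text{if }d=2.
\end{cases}
\]
Note that $\sigma^2(Q)$ depends on $T$ when $d=2$. Finally, put
\[
V_\xi(T):=\int_0^{\log T}\sigma^2(Q_\xi(t))\,dt .
\]
Let $\cN$ be a standard Gaussian variable. The Wasserstein distance $d_W(X,X')$ is the supremum of $|\E h(X)-\E h(X')|$ over $1$-Lipschitz functions $h$.

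\begin{theorem}\label{thm:main}
Let $m,n\ge1$ and $\e>0$. For every $\xi\in\R^m$ and $T\ge100$,
\[
d_W\left(\frac{\Delta_T^\xi-C\log T}{\sqrt{V_\xi(T)}},\ \cN\right)\ll_\e
\begin{cases}(\log T)^{-1/2+\e}&\text{if }m+n\ge3,\\ (\log\log T)^{-1+\e}&\text{if }m=n=1.\end{cases}
\]
The implied constant does not depend on $\xi$.
\end{theorem}

\begin{corollary}\label{cor:high}
Let $m+n\ge3$. For every $\xi\in\R^m$, the variable \eqref{eq:classical} converges in law to a centred Gaussian. Its variance is $C$ if $\xi\notin\Q^m$, and $\sigma^2(Q)$ if $\xi$ is rational with denominator $Q$.
\end{corollary}

In dimension one the literal analogue of \cite[Theorem~1.1]{ADG} fails for some irrational shifts.

\begin{corollary}\label{cor:one}
Let $m=n=1$.
\begin{enumerate}
\item If $\xi$ is rational with denominator $Q$, then $(\Delta_T^\xi-C\log T)/\sqrt{\log T\log\log T}$ converges in law to the centred Gaussian of variance $12C/(\pi^2\psi(Q))$.
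\item Let $\xi$ be irrational, and let $q_k$ be the denominators of its convergents. Then \eqref{eq:classical} has a limit law if and only if
\begin{equation}\label{eq:crit}
\log\log q_{k+1}=o(\psi(q_k)),
\end{equation}
and the limit is then the centred Gaussian of variance $C$.
\item For a residual set of $\xi\in\R$, the laws of \eqref{eq:classical} are not tight as $T\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:sharp}
Neither exponent in Theorem~\ref{thm:main} can be improved; see \S\ref{sec:sharp}. For $\xi=0$, the non-classical normalisation in Corollary~\ref{cor:one}(1) is known from the work of Fuchs \cite{Fu}.
\end{remark}

\subsection{Homogeneous dynamics}
Let $\tX$ be the space of affine unimodular lattices in $\R^d$. It is a homogeneous space of $\tilde G=\SL_d(\R)\ltimes\R^d$, and we write $\mu_\infty$ for its invariant probability measure. Put
\[
a_t=\diag(e^{w_1t},\dots,e^{w_mt},e^{-t},\dots,e^{-t}),\qquad u(\theta)=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix},
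\]
\[
\Lambda_{\theta,\xi}=u(\theta)\Z^d+(\xi,0),\qquad y_t=y_t(\theta)=a_t\Lambda_{\theta,\xi}.
\]
For Liouville $\xi$, the law of $y_t$ may approach $\mu_\infty$ very slowly. The lattices $y_t$ nevertheless decorrelate exponentially fast. The norm $\cS$ below is defined in \S\ref{sec:not1}.

\begin{theorem}\label{thm:dec}
There is $\delta>0$ such that for all $\xi\in\R^m$, $F_0\in C^1(\mathrm M_{m\times n}([0,1]))$, $F_1,\dots,F_\ell\in C_c^\infty(\tX)$ and $t_1,\dots,t_\ell>0$,
\[
\E\Bigl[F_0(\theta)\prod_{i=1}^\ell F_i(y_{t_i})\Bigr]=\E F_0(\theta)\prod_{i=1}^\ell\E F_i(y_{t_i})+O_\ell\Bigl(e^{-\delta D}\|F_0\|_{C^1}\prod_{i=1}^\ell\cS(F_i)\Bigr),
\]
where $D$ is the least of the numbers $t_i$ and $|t_i-t_j|$, $i\ne j$. The implied constant does not depend on $\xi$.
\end{theorem}

For irrational non-Liouville $\xi$, the function $Q_\xi$ grows exponentially. Proposition~\ref{prop:cond}(a) then replaces $\E F_i(y_{t_i})$ by $\mu_\infty(F_i)$, which gives the multi-equidistribution theorem of \cite{ADG} for these orbits. Decorrelation without equidistribution was studied in a different setting by Bj\"orklund, Fregoli and Gorodnik \cite{BFG}.

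\subsection*{Strategy of the proof}
We condition on the leading binary digits of $\theta$. If $Q_\xi$ is large near time $t$, a first moment bound shows that Kim's equidistribution theorem \cite{Kim} applies to most base points. This step follows the plan of \cite{ADG}, where height functions are used instead. If $Q_\xi$ is small, then $y_t$ is a deterministic translate of a point of a congruence cover, and we use the uniform spectral gap of these covers. In both cases the conditional law of $y_t$ hardly depends on the conditioning. At almost all times it is close to the invariant measure of level $Q_\xi(t)$.

We then compute the variance of a truncated count for each of these measures, uniformly in the level. When $d=2$ the untruncated variance is infinite. The cause is a short vector that spans a line of the affine lattice through the origin. At level $Q$, a given short vector does so with probability $1/\psi(Q)$, which explains \eqref{eq:crit}. We finish with Lindeberg's method, in the form developed for dependent variables by Bolthausen \cite{Bo} and Rio \cite{Rio}.

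\section{Notation I}\label{sec:not1}
Implied constants may depend on $m,n,\vartheta_i,w_i$ and on a small $\e>0$, but never on $\xi$ or $Q$. We write $\|\cdot\|_1$ for the $L^1$ norm in $\theta$, and $w=\min(1,w_1,\dots,w_m)$.

\subsection{Heights and measures}
For $y\in\tX$, let $\bar y=y-y$ be the underlying lattice, and let $\hgt(y)\ge1$ be the reciprocal of the norm of its shortest non-zero vector. For $g\in G=\SL_d(\R)$, let $\|g\|$ be the largest modulus of an entry of $g$ or $g^{-1}$. By reduction theory, we can write
\begin{equation}\label{eq:red}
y=g(\Z^d+v)\quad\text{with}\quad\|g\|\ll\hgt(y)^{d-1}.
\end{equation}
For $Q\in\N$, let $\X_Q$ be the set of $y$ for which $v$ has order exactly $Q$ in $\R^d/\Z^d$. This is a closed $G$-orbit, isomorphic to the quotient of $G$ by a congruence subgroup of index at most $Q^d$ in $\SL_d(\Z)$. Let $\mu_Q$ be its invariant probability measure. Under $\mu_Q$, the lattice $\bar y$ is Haar distributed, and $y$ is a uniformly chosen point of order $Q$ in $\R^d/\bar y$.

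\subsection{Sobolev norm}
Fix a sufficiently large $k=k(d)$ and put
\[
\cS(F)=\|F\|_{C^k}+\sum_{\mathcal D}\|\hgt^k\,\mathcal DF\|_{L^2(\mu_\infty)},
\]
where $\mathcal D$ runs over the monomials of degree at most $k$ in a basis of the Lie algebra of $\tilde G$.

\subsection{The filtration}
For $s\ge0$, let $\cF_s$ be generated by the partition of $\mathrm M_{m\times n}([0,1))$ into dyadic boxes whose side in the coordinate $\theta_{ij}$ lies in $[e^{-(1+w_i)s},2e^{-(1+w_i)s})$. For $s<0$, let $\cF_s$ be trivial. These $\sigma$-algebras increase with $s$. We have
\begin{equation}\label{eq:conj}
y_t(\theta+\eta)=u(\eta')\,y_t(\theta),\qquad\text{where }\eta'_{ij}=e^{(1+w_i)t}\eta_{ij}.
\end{equation}
Hence, for $r\ge0$, the function $F(y_t)$ varies by $O(e^{-r}\|F\|_{C^1})$ on each atom of $\cF_{t+r}$.

For $q\in\Z^n\setminus\{0\}$, the vector $\theta q+\xi$ is uniformly distributed modulo $\Z^m$. So for Borel sets $E\subset\R^m$,
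\begin{equation}\label{eq:first}
\E\,\#\{p\in\Z^m:\ p+\theta q+\xi\in E\}=\vol(E).
\end{equation}

\section{Short vectors and horospherical averages}
We first bound the probability of a short vector.

\begin{lemma}\label{lem:short}
Let $b=\diag(b_1,\dots,b_m,b_0^{-1},\dots,b_0^{-1})\in G$ have positive entries, and let $0<\gamma<1$. The probability that $b\Lambda_{\theta,\xi}$ has a point $b(p+\theta q+\xi,q)$ of norm at most $\gamma$ with $q\ne0$ is $O(\gamma^d)$. If $b_1,\dots,b_m\ge1$, then the probability that $\hgt(b\Lambda_{\theta,\xi})\ge1/\gamma$ is also $O(\gamma^d)$.
\end{lemma}
\begin{proof}
There are at most $(3\gamma b_0)^n$ vectors $q\ne0$ with $\|q\|\le\gamma b_0$. By \eqref{eq:first}, each contributes at most $\prod_{i=1}^m(2\gamma/b_i)=(2\gamma)^mb_0^{-n}$. For the second claim, apply the first with $\xi=0$, and note that non-zero points with $q=0$ have norm at least $1$.
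\end{proof}

Let $g_\rho=\diag(e^{n\rho}I_m,e^{-m\rho}I_n)$ for $\rho\ge0$. Let $\cA_\rho F(y)$ be the average of $F(g_\rho u(\eta)y)$ over $\eta$ in the Euclidean unit ball of $\mathrm M_{m\times n}(\R)$. Put
\[
\zeta(v,H)=\min\Bigl\{R\in\N:\ \min_{1\le l\le R}\|lv\|_\Z\le R^2/H\Bigr\}.
\]
We use the following theorem of Kim. The case $d=2$ was first treated by Str\"ombergsson \cite{Str}.

\begin{theorem}[{\cite[Theorem~1.3]{Kim}}]
There is $\delta_1\in(0,1/2)$ with the following property. If $y=g(\Z^d+v)$ with $v\notin\Q^d$ and $\|g\|\le\zeta(v,e^{n\rho/2})^{\delta_1}$, then for $F\in C_c^\infty(\tX)$,
\[
|\cA_\rho F(y)-\mu_\infty(F)|\ll\zeta(v,e^{n\rho/2})^{-\delta_1}\cS(F).
\]
\end{theorem}

Suppose that $1\le R\le e^{\rho/8}$, that $\|g\|\le R^{\delta_1}$, and that $\|lv\|_\Z>R^{-2}$ for all integers $1\le l\le R$. Then $\zeta(v,e^{n\rho/2})>R$, so
\begin{equation}\label{eq:kim}
|\cA_\rho F(y)-\mu_\infty(F)|\ll R^{-\delta_1}\cS(F).
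\end{equation}
These hypotheses are open in $v$. By continuity, \eqref{eq:kim} therefore holds under them for rational $v$ too.

On $\X_Q$ we use Margulis' thickening argument, keeping track of $Q$.

\begin{lemma}\label{lem:cong}
There are $A_1,\delta_2>0$ such that for all $Q\in\N$, $y\in\X_Q$, $\rho\ge0$ and $F\in C_c^\infty(\tX)$,
\[
|\cA_\rho F(y)-\mu_Q(F)|\ll(Q\hgt(y))^{A_1}e^{-\delta_2\rho}\|F\|_{C^k}.
\]
\end{lemma}
\begin{proof}
The representations $L^2_0(\X_Q)$ have a spectral gap that is uniform in $Q$. This follows from property (T) if $d\ge3$, and from Selberg's theorem if $d=2$. By \cite[\S2.4]{KM1}, there is thus $\delta_3>0$ such that, uniformly in $Q$,
\begin{equation}\label{eq:mix}
|\mu_Q((F\circ g_\rho)F')-\mu_Q(F)\mu_Q(F')|\ll e^{-\delta_3\rho}\|F\|_{C^k}\|F'\|_{C^k},\qquad F'\in C_c^\infty(\X_Q).
\end{equation}

Let $P\subset G$ be the group of block lower triangular matrices, and let $0<\gamma\le1$. Choose independent random elements $p\in P$ and $\eta\in\mathrm M_{m\times n}(\R)$ with smooth laws. We require that $p$ lies within $\gamma$ of the identity, and that the law of $\eta$ is within $\gamma$ in total variation of the uniform law on the unit ball. We can arrange that the density of $h=pu(\eta)$ on $G$ is supported in a fixed compact set and has $C^k$ norm $O(\gamma^{-A_2})$, for a constant $A_2$. Conjugation by $g_\rho$ does not expand $P$. So the mean of $F(g_\rho hy)$ is $\cA_\rho F(y)+O(\gamma\|F\|_{C^1})$.

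The law of $hy$ is $F'\mu_Q$, where $F'(y')$ is the index of the congruence subgroup times the sum of the density over all $h$ with $hy=y'$. Take $g$ as in \eqref{eq:red}. If $h,h'$ occur in this sum, then $g^{-1}h^{-1}h'g$ is an integer matrix with entries $O(\|g\|^2)$. So the number of terms is polynomially bounded in $\hgt(y)$, and $\|F'\|_{C^k}\ll(Q\hgt(y))^{A_1}\gamma^{-A_2}$. Now apply \eqref{eq:mix} with $\gamma=e^{-\delta_3\rho/(A_2+1)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dec}}
\subsection{Conditional equidistribution}
\begin{proposition}\label{prop:cond}
There are $A\ge1$ and $\delta\in(0,1)$ such that the following hold for all $\xi\in\R^m$, $0\le r\le t$ and $F\in C_c^\infty(\tX)$.
\begin{enumerate}
\item[(a)] $\|\E(F(y_t)\mid\cF_{t-r})-\mu_\infty(F)\|_1\ll(Q_\xi(t-r)^{-\delta}+e^{-\delta r})\,\cS(F)$.
\item[(b)] Let $\xi'\in\Q^m$ have denominator $Q$. Put $z=a_t(\xi-\xi',0)$ and $F_z(y)=F(y+z)$. Then
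\[
\|\E(F(y_t)\mid\cF_{t-r})-\mu_Q(F_z)\|_1\ll(Q+\|z\|)^Ae^{-\delta r}\cS(F).
\]
\item[(c)] $\|\E(F(y_t)\mid\cF_{t-r})-\E F(y_t)\|_1\ll e^{-\delta r}\cS(F)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We split off an equal-weight flow, as in \cite{KM2}. Put $\rho=wr/(2d)$, $b=g_\rho^{-1}a_t$ and $y'=b\Lambda_{\theta,\xi}$. The first $m$ entries of $b$ satisfy $b_i\ge e^{w_i(t-r)}\ge1$.

We have $g_\rho u(\eta)y'=u(e^{d\rho}\eta)y_t$. By \eqref{eq:conj}, for $\eta$ in the unit ball this is $y_t$ evaluated at a translate of $\theta$. In each coordinate, the translation is at most $e^{-r/2}$ times the side of an atom of $\cF_{t-r}$. Averaging over the atom and over $\eta$ gives, for any constant $c$,
\begin{equation}\label{eq:avg}
\|\E(F(y_t)\mid\cF_{t-r})-c\|_1\le\|\cA_\rho F(y')-c\|_1+O(e^{-r/2}\|F\|_{C^0}).
\end{equation}

(a) Let $R=\min(Q_\xi(t-r)/2,\,e^{\rho/8})$. We may assume that $R$ is large. Write $y'=g(\Z^d+v)$ as in \eqref{eq:red}. By Lemma~\ref{lem:short}, we have $\|g\|\le R^{\delta_1}$ outside an event of probability $O(R^{-\delta_1})$.

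For integers $1\le l\le R$ we have $g(\Z^d+lv)=b\Lambda_{\theta,l\xi}$. Since $l<Q_\xi(t-r)$, the points of this affine lattice with $q=0$ have norm greater than $1$. So by Lemma~\ref{lem:short}, outside an event of probability $O(R^{1-d})$, none of these affine lattices has a point of norm at most $1/R$. Outside both events,
\[
\|lv\|_\Z\ge(d\|g\|R)^{-1}>R^{-2}\qquad(1\le l\le R),
\]
and \eqref{eq:kim} applies to $y'$. Thus $\|\cA_\rho F(y')-\mu_\infty(F)\|_1\ll R^{-\delta_1}\cS(F)$, and (a) follows from \eqref{eq:avg}.

(b) We have $F(y_t)=F_z(a_t\Lambda_{\theta,\xi'})$ and $\|F_z\|_{C^k}\ll(1+\|z\|)^k\|F\|_{C^k}$. Apply \eqref{eq:avg} to $F_z$ and $\xi'$, so that now $y'\in\X_Q$. By Lemma~\ref{lem:short}, the event $\hgt(y')^{A_1}>e^{\delta_2\rho/2}$ has probability exponentially small in $r$. On its complement use Lemma~\ref{lem:cong}.

(c) Take $A,\delta$ for which (a) and (b) hold. Put $r'=\delta r/(2An)$ and $Q=Q_\xi(t-r')$. If $Q>e^{r'}$, apply (a) with $r'$ in place of $r$, and then condition on $\cF_{t-r}$. If $Q\le e^{r'}$, choose $p\in\Z^m$ with $|Q\xi_i-p_i|\le e^{-w_i(t-r')}$ for all $i$. By minimality of $Q$, the vector $\xi'=p/Q$ has denominator $Q$. Also $\|z\|\le e^{nr'}$, so the error in (b) is $O(e^{-\delta r/2}\cS(F))$.

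In either case $\E(F(y_t)\mid\cF_{t-r})$ is exponentially close in $L^1$ to a constant, and hence to its own mean. Decreasing $\delta$ gives (c).
\end{proof}

Take $\xi=\xi'$ of denominator $Q$, and let $t=2r\to\infty$. Comparing (a) and (b) gives
\begin{equation}\label{eq:Qinf}
|\mu_Q(F)-\mu_\infty(F)|\ll Q^{-\delta}\cS(F).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:dec}}
Assume that $t_1\le\dots\le t_\ell$. By \eqref{eq:conj}, the product $F_0\prod_{i<\ell}F_i(y_{t_i})$ varies by $O_\ell(e^{-D/2}\prod_{0\le i<\ell}\|F_i\|_{C^1})$ on each atom of $\cF_{t_\ell-D/2}$. Proposition~\ref{prop:cond}(c) with $r=D/2$ therefore lets us replace $F_\ell(y_{t_\ell})$ by its mean. Induction on $\ell$ completes the proof.\qed

\section{Notation II}
For $j\in\Z$, let
\[
\Omega_j=\{(x',x'')\in\R^m\times\R^n:\ e^j\le\|x''\|<e^{j+1},\ |x'_i|\le\vartheta_i\|x''\|^{-w_i}\text{ for all }i\}.
\]
Then $\Omega_j=a_{-j}\Omega_0$ and $\vol(\Omega_j)=C$. For $B\ge2$, put
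\[
Z_j(y)=\#(y\cap\Omega_j),\qquad Z_j^B=\min(Z_j,B).
\]
The sequence $(Z_j)$ is stationary under each $\mu_Q$.

We use the Siegel and Rogers formulas for $\mu_Q$; see \cite[\S7]{MS} and \cite{GKY}. For Borel functions $f,f'\ge0$ on $\R^d$,
\begin{align}
\int\sum_{x\in y\setminus\{0\}}f(x)\,d\mu_Q(y)&=\int f,\label{eq:siegel}\\
\int\sum_{\substack{x,x'\in y\\ \text{linearly independent}}}f(x)f'(x')\,d\mu_Q(y)&=\int f\int f'\qquad\text{if }d\ge3.\label{eq:rogers}
\end{align}
In particular $\mu_Q(Z_0)=C$, and the case $Q=1$ gives $\mu_Q(\hgt\ge H)\ll H^{-d}$ for every $Q$.

We have $Z_0(y)\le\#(\bar y\cap(\Omega_0-\Omega_0))$. By \cite[Lemmas~3.1 and~3.10]{EMM}, it follows that
\begin{equation}\label{eq:Lp}
\sup_Q\mu_Q(Z_0^p)<\infty\qquad(1\le p<d).
\end{equation}
For $d=2$, the same inequality gives $Z_0\ll\hgt$. Hence $\mu_Q((Z_0^B)^2)\ll\log B$ in every dimension.

\section{The variance at a fixed level}
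Fix $B\ge2$ and an integer $J\ge\log B$. The goal of this section is to evaluate, uniformly in $Q$, the sum
\[
\Sigma(Q):=\sum_{|j|<J}\Cov_{\mu_Q}(Z_0^B,Z_j^B).
\]

\begin{proposition}\label{prop:var3}
If $d\ge3$, then $\Sigma(Q)=\sigma^2(Q)+O(JB^{-1/2+\e})$.
\end{proposition}

\begin{proposition}\label{prop:var2}
If $d=2$, then
\begin{align}
\Sigma(Q)&=C+\frac{24C}{\pi^2}\frac{\log B}{\psi(Q)}+O(Q^{-1+\e}+JB^{-2/5}),\label{eq:v1}\\
\mu_Q((Z_0^B)^2Z_j^B)&\ll\frac{Be^{-j/2}}{\psi(Q)}+B^{3/4}\qquad(j\ge0),\label{eq:v2}\\
\mu_Q(Z_0-Z_0^B)&\ll\frac1{B\psi(Q)}+B^{-3/2}.\label{eq:v3}
\end{align}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:var3}}
This computation follows the lines of \cite{BG,AG}. By \eqref{eq:Lp}, the $L^2(\mu_Q)$ norm of $Z_0-Z_0^B$ is $O(B^{-1/2+\e})$. So we may drop the truncation.

A linearly dependent pair of non-zero points of $g(\Z^d+v)\in\X_Q$ is uniquely of the form $(kx,lx)$ with $k\ge1$ and $l\ne0$ coprime. Such a pair belongs to $g(\Z^d+v)$ if and only if $k\equiv l\pmod Q$ and $x\in g(\Z^d+k^*v)$, where $kk^*\equiv1\pmod Q$. Replacing $v$ by $k^*v$ preserves $\mu_Q$. So \eqref{eq:siegel} and \eqref{eq:rogers} give
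\[
\Cov_{\mu_Q}(Z_0,Z_j)=\sum_{k,l}\vol\{x:\ kx\in\Omega_0,\ lx\in\Omega_j\},
\]
with $(k,l)$ as in the definition of $\sigma^2(Q)$.

Put $M=\max(k,|l|)$. The disjoint union of these sets over $j\in\Z$ is given by $1\le k\|x''\|<e$ and $|x_i'|\le\vartheta_iM^{-1-w_i}\|x''\|^{-w_i}$. Its volume is $CM^{-d}$. The terms with $|j|\ge J$ involve only $M\ge e^{J-1}$, so they contribute $O(e^{-J})=O(1/B)$.\qed

\subsection{Lines through the origin}
For the rest of this section $d=2$. With $\vartheta=\vartheta_1$, we have $C=4\vartheta$ and
\[
\Omega_j=\{x\in\R^2:\ e^j\le|x_2|<e^{j+1},\ |x_1x_2|\le\vartheta\}.
\]
Points of $\Omega_0$ have norm at most $M:=\max(e,\vartheta)$. By stationarity, it suffices to consider $j\ge0$.

For a primitive vector $z\in\bar y$, let $\tau(z)\in\R/\Z$ be the common class of the numbers $\det(z,x)$, $x\in y$. Given $\bar y$, complete $z$ to a basis of determinant one. In this basis, $y$ is uniformly distributed among the points of order $Q$ in $\R^2/\Z^2$, and $\tau(z)$ is its second coordinate. There are $\varphi(Q)\psi(Q)\gg Q^2$ such points, where $\varphi$ is Euler's function. So the conditional probability that $\tau(z)\equiv D$ is
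\begin{equation}\label{eq:tau}
\nu(D)=\frac1{\varphi(Q)\psi(Q)}\sum_{l\mid Q}\mu(l)\,\frac Ql\,\one_{(l/Q)\Z}(D),
\end{equation}
where $\mu(\cdot)$ is the M\"obius function. In particular $\nu(0)=1/\psi(Q)$. Also $\nu(D)\ll1/Q$, because the first coordinate takes at most $Q$ values. Hence for every $\gamma>0$, the event $0<\|\tau(z)\|_\Z\le\gamma$ has conditional probability $O(\gamma)$.

For $z\ne0$, let $z^*$ be the vector orthogonal to $z$ with $\det(z,z^*)=1$. For Borel functions $H\ge0$, we have
\begin{equation}\label{eq:unfold}
\int\sum_{\substack{z\in\bar y\\ \text{primitive}}}\ \sum_{x\in y\setminus\R z}H(z,x)\,d\mu_Q=\frac6{\pi^2}\sum_{D\ne0}\nu(D)\int_{\R^2}\int_\R H(z,Dz^*+uz)\,du\,dz .
\end{equation}
This is the usual unfolding argument; compare \cite{Sch2,MS,GKY}. Indeed, it replaces the sum over $z$ and the Haar integral by the measure $\frac6{\pi^2}\,dz\,dt$, where $\bar y=\Z z+\Z(z^*+tz)$ and $t\in[0,1]$. By periodicity we may instead average over $t\in[0,Q]$. Given the coordinates of $y$ in this basis and $D\equiv\tau(z)$, the points of $y$ on the line $\det(z,x)=D$ are $Dz^*+uz$, with $u$ in a fixed coset of $\Z$ shifted by $Dt$. For $D\ne0$, this shift is uniformly distributed modulo $1$. This gives \eqref{eq:unfold}.

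Let $c_0=1/(8M)$ and
\[
R_j=\{z\in\R^2:\ \|z\|\le c_0,\ \|a_jz\|\le c_0\}.
\]
Let $\cE_j$ be the event that $\bar y\cap R_j$ contains a primitive vector $z$ with $\tau(z)=0$. Such a $z$ is unique up to sign. For $x\in\Omega_0\cup\Omega_j$ we have $|\det(z,x)|\le2Mc_0<1$. So on $\cE_j$, all points of $y$ in $\Omega_0\cup\Omega_j$ lie on the line $\R z$.

We use the coordinates $z=\rho(\lambda,1)$, $\rho>0$, on the upper half-plane, in which $dz=\rho\,d\rho\,d\lambda$. If $\R z$ meets $\Omega_j$, then
\begin{equation}\label{eq:lambda}
|\lambda|\le\vartheta e^{-2j}\qquad\text{and}\qquad\rho\le\max(\|z\|,\|a_jz\|)\le M\rho .
\end{equation}

\subsection{Estimates off $\cE_j$}
\begin{lemma}\label{lem:54}
We have $\mu_Q\bigl((Z_0Z_j)^{5/4}\one_{\cE_j^c}\bigr)\ll1$, uniformly in $j$ and $Q$.
\end{lemma}
\begin{proof}
Put $H_i=\hgt(a_iy)$ and $H=\max(H_0,H_j)$. Then $Z_i\ll H_i$ and $\mu_Q(H^{3/2})\ll1$. Where $\min(H_0,H_j)<1/c_0$, we have $Z_0Z_j\ll H$, which suffices. Elsewhere, choose primitive $z,z'\in\bar y$ with $\|z\|=1/H_0$ and $\|a_jz'\|=1/H_j$.

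Suppose that $z,z'$ are linearly independent. For a bounded symmetric convex set $E'$, the length of $\{u:Dz^*+uz\in E'\}$ is non-increasing in $|D|$. Its sum over the integers $D\ne0$ is therefore at most $\vol(E')$. By \eqref{eq:unfold} with $Q=1$, the mean number of linearly independent primitive pairs of $\bar y$ in $E\times E'$ is at most $\vol(E)\vol(E')$. So this case occurs with $H_0\ge2^a$ and $H_j\ge2^b$ with probability $O(4^{-a-b})$. Summing over $a,b\ge0$ gives a bounded contribution.

Suppose that $z'=\pm z$. Off $\cE_j$ we have $\tau(z)\ne0$. If $Z_0Z_j\ne0$, then also $\|\tau(z)\|_\Z\le2M/H$. Given $\bar y$, this has probability $O(1/H)$. The contribution is thus $O(\mu_Q(H^{5/2-1}))=O(1)$.
\end{proof}

\begin{lemma}\label{lem:off}
We have $\mu_Q(Z_0Z_j\one_{\cE_j^c})=C^2+C\one_{j=0}+O((Qe^j)^{-1+\e})$.
\end{lemma}
\begin{proof}
The product $Z_0Z_j$ counts pairs $(x,x')\in\Omega_0\times\Omega_j$ of points of $y$. We divide them into three classes.

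\emph{Equal pairs.} These occur only for $j=0$. They contribute $C-\mu_Q(Z_0\one_{\cE_0})=C+O(1/\psi(Q))$, since $Z_0\ll\hgt$ and $\nu(0)=1/\psi(Q)$.

\emph{Linearly independent pairs.} There are none on $\cE_j$, so we may drop the indicator. Write $x'=x+hz$ with $h\in\N$ and $z$ primitive. By \eqref{eq:unfold} and a rescaling of $(z,u)$, the mean number of these pairs is
\begin{equation}\label{eq:indep}
\frac6{\pi^2}\sum_{h\ge1}\frac1h\sum_{D\ne0}\nu(D)f_j(hD),
\end{equation}
where
\[
f_j(D)=\iint\one_{\Omega_0}(Dz^*+uz)\,\one_{\Omega_j}(Dz^*+uz+z)\,du\,dz .
\]
The function $f_j$ is continuous for $D\ne0$. It is the density of the image of Lebesgue measure on $\Omega_0\times\Omega_j$ under $(x,x')\mapsto x_1'x_2-x_1x_2'$. For fixed $x_2,x_2'$, this expression is a sum of two independent variables, each uniform on a symmetric interval. One of the two intervals has length $\gg e^j$. Hence $f_j$ is even and non-increasing in $|D|$, with $f_j\ll e^{-j}$ and $\int f_j=C^2$. For $\gamma>0$, it follows that
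\[
\Bigl|\gamma\sum_{k\ne0}f_j(k\gamma)-C^2\Bigr|\le2\int_0^\gamma f_j\ll\min(1,\gamma e^{-j})\le(\gamma e^{-j})^{1-\e}.
\]
Insert \eqref{eq:tau} into \eqref{eq:indep} and take $\gamma=hl/Q$. We obtain
\[
\frac6{\pi^2}\sum_{h\ge1}\frac1{h^2}\sum_{l\mid Q}\frac{\mu(l)Q^2}{l^2\varphi(Q)\psi(Q)}\Bigl(C^2+O\Bigl(\Bigl(\frac{hl}{Qe^j}\Bigr)^{1-\e}\Bigr)\Bigr)=C^2+O((Qe^j)^{-1+\e}).
\]

\emph{Distinct linearly dependent pairs.} Such a pair lies on $\R z$, where $z=\rho(\lambda,1)\in\bar y$ is primitive, $\tau(z)=0$, and $\rho\le|x_2'-x_2|\le2e^{j+1}$. Off $\cE_j$ we have $z\notin R_j$, so $\rho>c_0/M$ by \eqref{eq:lambda}. Fix $\bar y$ and $z$. Then $x=uz$ with $u\in Q^{-1}\Z$ and $0<|u|\le e/\rho$, and each such point lies in $y$ with probability $O(Q^{-2})$. For each $x$, there are $O(e^j/\rho)$ choices of $x'$. By Siegel's formula, the contribution is
\[
\ll\frac1Q\int_{|\lambda|\le\vartheta e^{-2j}}\int_{c_0/M}^{2e^{j+1}}\frac{e^j}{\rho^2}\,\rho\,d\rho\,d\lambda\ll\frac{(j+1)e^{-j}}Q.\qedhere
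\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:var2}}
The event $\max(Z_0,Z_j)>B$ has measure $O(B^{-2})$. By H\"older's inequality and Lemma~\ref{lem:54}, replacing $Z_0Z_j$ by $Z_0^BZ_j^B$ in Lemma~\ref{lem:off} costs $O(B^{-2/5})$. Also $\mu_Q(Z_0^B)=C+O(1/B)$. Hence
\begin{equation}\label{eq:split}
\Sigma(Q)=C+\sum_{|j|<J}I_{|j|}+O(Q^{-1+\e}+JB^{-2/5}),\qquad I_j:=\mu_Q(Z_0^BZ_j^B\one_{\cE_j}).
\end{equation}

On $\cE_j$, the vector $z=\rho(\lambda,1)$ has distribution $\frac6{\pi^2\psi(Q)}\,dz$ on the upper half of $R_j$. For $i\in\Z$, let
\[
\ell_i(\lambda)=\vol\{u\in\R:\ e^i\le|u|<e^{i+1},\ |\lambda|u^2\le\vartheta\}.
\]
On $\cE_j$, for $i\in\{0,j\}$, we have $Z_i=\ell_i(\lambda)/\rho+O(1)$ and $\ell_i(\lambda)/\rho\ll\|a_iz\|^{-1}$. Moreover $\int_{R_j}\|a_iz\|^{-1}dz\ll\vol(R_j)^{1/2}\ll e^{-j/2}$. Therefore
\[
I_j=\frac6{\pi^2\psi(Q)}\int_{|\lambda|\le\vartheta e^{-2j}}\int_0^{\rho_0}\min\Bigl(\frac{\ell_0}\rho,B\Bigr)\min\Bigl(\frac{\ell_j}\rho,B\Bigr)\rho\,d\rho\,d\lambda+O\Bigl(\frac{e^{-j/2}}{\psi(Q)}\Bigr),
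\]
where $\rho_0=\rho_0(\lambda,j)\in[c_0/M,c_0]$ by \eqref{eq:lambda}.

The integrand is at most $\min(B\ell_j,\ell_0\ell_j/\rho)$, and it equals $\ell_0\ell_j/\rho$ for $\rho\ge2e^{j+1}/B$. So the inner integral is $\ell_0\ell_j\log B+O((j+1)\ell_j)$. We have $\int\ell_j\,d\lambda\ll e^{-j}$. Scaling gives $\int\ell_0\ell_{-j}=\int\ell_0\ell_j$, and $\sum_{j\in\Z}\ell_j(\lambda)=2\sqrt{\vartheta/|\lambda|}$. Hence
\[
\sum_{j\in\Z}\int\ell_0\ell_{|j|}\,d\lambda=\int_{1\le|u|<e}\int_{|\lambda|\le\vartheta/u^2}2\sqrt{\vartheta/|\lambda|}\,d\lambda\,du=16\vartheta=4C.
\]
The terms with $|j|\ge J$ contribute $O(1/B)$ to this sum. Together with \eqref{eq:split}, this proves \eqref{eq:v1}.

For \eqref{eq:v2}, off $\cE_j$ we use $(Z_0^B)^2Z_j^B\le B^{3/4}(Z_0Z_j)^{5/4}$ and Lemma~\ref{lem:54}. On $\cE_j$ we use $\|a_jz\|\ge e^{j/2}|z_1|^{3/4}|z_2|^{1/4}$ and polar coordinates. The contribution of $\cE_j$ is
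\[
\ll\frac1{\psi(Q)}\int_{R_j}\frac{\min(\|z\|^{-1},B)^2}{\|a_jz\|}\,dz\ll\frac{e^{-j/2}}{\psi(Q)}\int_0^\infty\min(r^{-1},B)^2\,dr\ll\frac{Be^{-j/2}}{\psi(Q)}.
\]

For \eqref{eq:v3}, Lemma~\ref{lem:54} with $j=0$ bounds the part off $\cE_0$ by $O(B^{-3/2})$. The part on $\cE_0$ is $\ll\psi(Q)^{-1}\int_{\|z\|\ll1/B}\|z\|^{-1}dz\ll1/(B\psi(Q))$.\qed

\section{Proof of Theorem~\ref{thm:main}}
We may assume that $T$ is large. Put $N=\lfloor\log T\rfloor$ and $K=\lceil(\log N)^2\rceil$. Call a quantity \emph{negligible} if it is $O_a(N^{-a})$ for every $a$, uniformly in all other parameters.

For integers $s\ge0$, the variable $X_s:=Z_0(y_s)$ counts the solutions of \eqref{eq:dio} with $e^s\le\|q\|<e^{s+1}$. By \eqref{eq:first},
\begin{equation}\label{eq:mean}
\E X_s=2^m\vartheta_1\cdots\vartheta_m\sum_{e^s\le\|q\|<e^{s+1}}\|q\|^{-n}=C+O(e^{-s}).
\end{equation}

\subsection{Regular times}
Call an integer $s$ \emph{regular} if $K^3\le s<N$ and
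\[
Q_\xi(s-K^2)>e^{K^2}\qquad\text{or}\qquad Q_\xi(s-K^2)=Q_\xi(s+K^2).
\]
Put $\sigma_s^2=\sigma^2(Q_\xi(s))$ and $V=\sum_{s=0}^{N-1}\sigma_s^2$.

\begin{lemma}\label{lem:reg}
All but $O(K^4)$ integers in $[0,N)$ are regular, and $V_\xi(T)=V+O(K)$.
\end{lemma}
\begin{proof}
We claim that $Q_\xi$ takes at most $2^m$ values in any interval $[H,2H)$. Let $Q_\xi(t)$ be the least such value. Every such value $Q$ satisfies $\|Q\xi_i\|_\Z\le e^{-w_it}$ for all $i$. If there were more than $2^m$ of them, two would have their vectors of signed errors in the same orthant. Their difference would be smaller than $H$ and satisfy the same inequalities. This contradicts the definition of $Q_\xi(t)$.

So $Q_\xi$ takes $O(K^2)$ values up to $e^{K^2}$. Each of them accounts for $O(K^2)$ irregular $s\ge K^3$, which proves the first assertion. Also $0\le\sigma^2(Q)-C\ll K/Q$. By the claim, $t\mapsto\sigma^2(Q_\xi(t))$ has supremum and total variation $O(K)$, which proves the second.
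\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\Phi$ be a function of one or two integer variables with $|\Phi|\le N^3$. The following are negligible in $L^1$:
\begin{enumerate}
\item[(a)] $\Phi(X_s)-\E(\Phi(X_s)\mid\cF_{s+K})$ and $\E(\Phi(X_s)\mid\cF_{s-K})-\E\Phi(X_s)$, for $s\ge K$;
\item[(b)] $\E(\Phi(X_s,X_{s-j})\mid\cF_{s-K^3})-\mu_{Q_\xi(s)}(\Phi(Z_0,Z_{-j}))$, for regular $s$ and $0\le j<2K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $|\Phi|\le1$. In case (a), put $j=0$. Let $\gamma=\exp(-K^{3/4})$, which is negligible. Let $\mathcal B$ be the set of $y$ such that $\hgt(y)\ge1/\gamma$, or such that $y$ or $a_{-j}y$ meets the $\gamma$-neighbourhood of $\partial\Omega_0$. By \eqref{eq:siegel}, we have $\mu_Q(\mathcal B)\ll\gamma$ for every $Q$.

The slice of this neighbourhood over $x''=e^{-t}q$ is empty unless $\|q\|\asymp e^t$. It has volume $O(\gamma)$, except for $O((\gamma+e^{-t})e^{nt})$ values of $q$, where it has volume $O(1)$. By \eqref{eq:first}, $y_t$ therefore meets the neighbourhood with probability $O(\gamma+e^{-t})$. Since $s-j\ge K$, this and Lemma~\ref{lem:short} show that $y_s\in\mathcal B$ with negligible probability.

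Convolve $\Phi(Z_0,Z_{-j})\one_{\{\hgt\le2/\gamma\}}$ with a smooth bump function on $\tilde G$ of integral one and radius $c\gamma e^{-(n+1)j}$, where $c>0$ is a small constant. This gives $F\in C_c^\infty(\tX)$ with
\[
|F|\le1,\qquad F=\Phi(Z_0,Z_{-j})\ \text{ off }\mathcal B,\qquad\cS(F)\le\exp(O(j+K^{3/4})).
\]
So it suffices to prove the claims for $F(y_s)$ and $\mu_Q(F)$. Part (a) follows from \eqref{eq:conj} and Proposition~\ref{prop:cond}(c).

For (b), let $Q=Q_\xi(s)$ and note that $\cS(F)\le e^{O(K)}$. If $Q_\xi(s-K^2)>e^{K^2}$, use Proposition~\ref{prop:cond}(a) with $r=K^2$, and then \eqref{eq:Qinf}. Otherwise $Q=Q_\xi(s+K^2)\le e^{K^2}$. Then there is $\xi'$ of denominator $Q$ such that $z=a_s(\xi-\xi',0)$ has norm at most $e^{-wK^2}$. Use Proposition~\ref{prop:cond}(b) with $r=K^3$, together with $|F_z-F|\ll\|z\|\cS(F)$.
\end{proof}

\subsection{Truncation}
Let $B=N$ if $d\ge3$, and $B=\sqrt V$ if $d=2$. In both cases $B\le N$. Put $X_s^B=\min(X_s,B)$ and $J=2K$. For regular $s$, define
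\[
W_s=\E(X_s^B\mid\cF_{s+K})-\E(X_s^B\mid\cF_{s-K}),
\]
and let $W_s=0$ for all other $s\in\Z$. Then $W_s$ is $\cF_{s+K}$-measurable, and $\E(W_s\mid\cF_{s-K})=0$.

For regular $s$, the difference $W_s-(X_s^B-\E X_s^B)$ is negligible in $L^1$, by Lemma~\ref{lem:transfer}(a). It is $O(N)$ pointwise, so it is also negligible in $L^3$. By \eqref{eq:mean} and Lemma~\ref{lem:transfer}(b),
\begin{equation}\label{eq:W}
\E|W_s|\ll1,\qquad\E W_s^2\ll K.
\end{equation}

Put $S_s=\sum_{t\le s}W_t$. We have $0\le\Delta_T^\xi-\sum_{s=0}^{N-1}X_s\le X_N$. For regular $s$, the mean of $X_s-X_s^B\ge0$ is $\mu_{Q_\xi(s)}(Z_0-Z_0^B)$ up to a negligible error, by \eqref{eq:mean} and Lemma~\ref{lem:transfer}(b). With Lemma~\ref{lem:reg}, this gives
\begin{equation}\label{eq:trunc}
\|\Delta_T^\xi-C\log T-S_{N-1}\|_1\ll K^4+\sum_{s=0}^{N-1}\mu_{Q_\xi(s)}(Z_0-Z_0^B).
\end{equation}

\subsection{Lindeberg's method}\label{sec:lind}
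Let $h$ be $1$-Lipschitz, and let $\kappa\ge1$. For $-1\le s<N$, put
\[
V_s=\kappa^2+\sum_{s<t<N}\sigma_t^2,\qquad h_s(x)=\E h(x+\sqrt{V_s}\,\cN).
\]
Then $\|h_s''\|_\infty\ll V_s^{-1/2}$ and $\|h_s'''\|_\infty\ll V_s^{-1}$. Let $L=2K^3$, and define
\[
Y_s=W_s^2+2W_s\sum_{0<j<2K}W_{s-j},\qquad U_s=\sum_{0\le j<L}|W_{s-j}|,
\]
\[
\alpha_s=\|\E(Y_s\mid\cF_{s-K^3})-\sigma_s^2\|_1,\qquad\beta_s=\E\bigl(|W_s|U_s^2+\sigma_s^2U_s+\sigma_s^3\bigr).
\]
Expand $h_s$ at $S_{s-1}$, then expand $h_s'$ at $S_{s-2K}$, and finally move the argument of $h_s''$ to $S_{s-L}$. This gives
\[
h_s(S_s)-h_s(S_{s-1})=h_s'(S_{s-2K})W_s+\tfrac12h_s''(S_{s-L})Y_s+O\bigl(\|h_s'''\|_\infty|W_s|U_s^2\bigr).
\]
Since $h_{s-1}(x)=\E h_s(x+\sigma_s\cN)$, we also have
\[
h_{s-1}(S_{s-1})-h_s(S_{s-1})=\tfrac12h_s''(S_{s-L})\sigma_s^2+O\bigl(\|h_s'''\|_\infty(\sigma_s^2U_s+\sigma_s^3)\bigr).
\]
The variable $S_{s-2K}$ is $\cF_{s-K}$-measurable, so $h_s'(S_{s-2K})W_s$ has mean zero. The variable $S_{s-L}$ is $\cF_{s-K^3}$-measurable. Subtracting, taking means and summing over $s$, we obtain
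\begin{equation}\label{eq:lind}
|\E h(S_{N-1})-\E h(\sqrt V\cN)|\ll\kappa+\sum_{s=0}^{N-1}\bigl(\alpha_s\|h_s''\|_\infty+\beta_s\|h_s'''\|_\infty\bigr).
\end{equation}

Call $s$ \emph{good} if $s-j$ is regular for all $0\le j<2K$. For good $s$, Lemma~\ref{lem:transfer}(b) and stationarity give
\begin{equation}\label{eq:alpha}
\alpha_s=|\Sigma(Q_\xi(s))-\sigma_s^2|+O(1/N).
\end{equation}
There are $O(K^5)$ other $s\in[0,N)$, and they satisfy $\alpha_s\ll K^2$ by \eqref{eq:W}. So their terms $\alpha_s\|h_s''\|_\infty$ contribute $O(K^7)$ to \eqref{eq:lind}.

\subsection{The case $d\ge3$}
Take $\kappa=1$, so that $V_s\gg N-s$. For good $s$, Proposition~\ref{prop:var3} and \eqref{eq:alpha} give $\alpha_s\ll KN^{-1/2+\e}$. By \eqref{eq:Lp} and Lemma~\ref{lem:transfer}(b), we have $\E|W_s|^3\ll N^\e$, so $\beta_s\ll L^3N^\e$. The right side of \eqref{eq:lind} is therefore $O(N^{2\e})$. The right side of \eqref{eq:trunc} is $O(K^4)$, since $\mu_Q(Z_0-Z_0^B)\ll1/N$. By Lemma~\ref{lem:reg},
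\[
d_W\Bigl(\Delta_T^\xi-C\log T,\ \sqrt{V_\xi(T)}\,\cN\Bigr)\ll N^{2\e}.
\]
Dividing by $\sqrt{V_\xi(T)}\gg\sqrt N$ proves the theorem in this case.

\subsection{The case $d=2$}
Take $\kappa=B/\log N$. Since $N\ll V\ll N\log N$, we have $\log B=\frac12\log\log T+O(\log\log N)$. Write $Q=Q_\xi(s)$. As $\psi(Q)\ll Q^{1+\e}$,
\[
\sigma_s^2\asymp1+\frac{\log N}{\psi(Q)}\ge\Bigl(\frac{\log N}{\psi(Q)}\Bigr)^{1-2\e}\gg(\log N)^{1-2\e}Q^{-1+\e}.
\]
For good $s$, \eqref{eq:v1} and \eqref{eq:alpha} now give
\[
\alpha_s\ll\frac{\log\log N}{\psi(Q)}+Q^{-1+\e}+KN^{-1/5}\ll\sigma_s^2(\log N)^{-1+2\e}.
\]

To bound $\beta_s$, we use $U_s^2\ll\sum_{0\le j<L}(1+j)^2W_{s-j}^2$. If $s$ and $s-j$ are regular, then
\[
\E\bigl(|W_s|W_{s-j}^2\bigr)\ll K+\E\bigl(X_s^B(X_{s-j}^B)^2\bigr).
\]
For $j<2K$, the last mean is $O(Be^{-j/2}/\psi(Q)+B^{3/4})$, by Lemma~\ref{lem:transfer}(b) and \eqref{eq:v2}. For $j\ge2K$, it factorises up to a negligible error by Lemma~\ref{lem:transfer}(a), so it is $O(K)$. Hence, for every $s$,
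\[
\beta_s\ll\frac B{\psi(Q)}+K^{10}B^{3/4}\ll\frac{\sigma_s^2B}{\log N}.
\]

Since $V_{s-1}-V_s=\sigma_s^2\le\kappa^2\le V_s$, comparison with integrals gives
\[
\sum_s\sigma_s^2V_s^{-1/2}\ll B,\qquad\sum_s\sigma_s^2V_s^{-1}\ll\log\log N.
\]
So the right side of \eqref{eq:lind} is $O(B(\log N)^{-1+2\e})$. By \eqref{eq:v3}, the right side of \eqref{eq:trunc} is
\[
\ll K^4+\frac V{B\log N}+NB^{-3/2}\ll\frac B{\log N}.
\]
Finally, $\sqrt{V_\xi(T)}=B+O(1)$ by Lemma~\ref{lem:reg}. Dividing by this quantity completes the proof of Theorem~\ref{thm:main}.\qed

\section{The corollaries and sharpness}
\subsection{Proof of Corollary~\ref{cor:high}}
For $d\ge3$ we have $\sigma^2(Q)=C+O(1/Q)$. So $V_\xi(T)/\log T$ tends to $C$ if $\xi\notin\Q^m$, and to $\sigma^2(Q)$ if $\xi$ has denominator $Q$. Now apply Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:one}}
We have
\[
\frac{V_\xi(e^x)}{Cx}=1+\frac{12}{\pi^2}\Theta(x),\qquad\text{where }\Theta(x):=\frac{\log x}x\int_0^x\frac{dt}{\psi(Q_\xi(t))}.
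\]
Part (1) follows at once from Theorem~\ref{thm:main}. The theorem also shows that \eqref{eq:classical} has a limit law if and only if $\Theta$ has a finite limit, and that tightness fails if $\Theta$ is unbounded at infinity.

Let $\xi$ be irrational, and put $t_k=-\log\|q_k\xi\|_\Z$. For $k\ge2$, we have $\log q_{k+1}<t_k<\log(2q_{k+1})$. By the best approximation property, $Q_\xi(t)=q_k$ for $t_{k-1}<t\le t_k$.

If \eqref{eq:crit} holds, then $1/\psi(Q_\xi(t))=o(1/\log t)$, so $\Theta(x)\to0$. Suppose instead that $\log\log q_{k+1}\ge c\,\psi(q_k)$ for some $c>0$ and infinitely many $k$. For large such $k$ we have $t_k\ge e^{cq_k}\ge2t_{k-1}$, and hence
\[
\Theta(t_k)\ge\frac{\log t_k}{2\psi(q_k)}\ge\frac c2.
\]
On the other hand, every irrational $\xi$ satisfies
\[
\Theta(q_k)\le\frac{\log q_k}{q_k}\,(t_{k-1}+1)\longrightarrow0.
\]
So $\Theta$ has no limit, which proves (2).

The same lower bound shows that $\Theta$ is unbounded if $\log\log q_{k+1}/\psi(q_k)$ is unbounded. This condition defines a dense $G_\delta$ set, because any initial segment of a continued fraction can be followed by an arbitrarily large partial quotient. This proves (3).\qed

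\subsection{Sharpness of the exponents}\label{sec:sharp}
Let $d\ge3$, and let $h(x)$ be the distance from $x$ to the set $(\Z-C\log T)/\sqrt{V_\xi(T)}$. Then $h$ vanishes on the normalised count, while $\E h(\cN)\gg(\log T)^{-1/2}$. So the distance in Theorem~\ref{thm:main} is $\gg(\log T)^{-1/2}$ for every $\xi$.

Let $d=2$ and $\xi=0$. Then $Q_\xi\equiv1$ and $B^2=V=12C\pi^{-2}N\log N+O(N)$. Repeat \S\ref{sec:lind} with $h(x)=B\cos(x/B)$ and $\kappa=1$, replacing each $\sigma_s^2$ there by $\tilde\sigma^2=24C\pi^{-2}\log B$. Now $\|h_s''\|_\infty\le B^{-1}$ and $\|h_s'''\|_\infty\le B^{-2}$. Also $\beta_s\ll B$, and $\alpha_s\ll1$ for good $s$ by \eqref{eq:v1}. So the errors in \eqref{eq:trunc} and \eqref{eq:lind} are $O(N/B)$, and
\[
\E\cos\frac{\Delta_T^0-C\log T}B=\exp\Bigl(-\frac{N\tilde\sigma^2}{2V}\Bigr)+O\Bigl(\frac1{\log N}\Bigr),\qquad\frac{N\tilde\sigma^2}V=1+\frac{\log\log N+O(1)}{\log N}.
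\]
Since $\E\cos\cN=e^{-1/2}$, the distance in Theorem~\ref{thm:main} is $\gg\log\log\log T/\log\log T$ for $\xi=0$ and large $T$.

\end{document}
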